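\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Stationary and Markov strategies\\ in Choquet games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EM}{\textsc{Empty}}
\newcommand{\NE}{\textsc{Nonempty}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Str}{\mathfrak{S}}
\newcommand{\Mar}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\set}[1]{\{#1\}}
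\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}
\maketitle

\begin{abstract}
Dorais and Mummert proved that \NE\ has a stationary winning strategy on every Choquet space with an open-finite basis, and hence on every second-countable $T_1$ Choquet space. We extend this, with no separation axiom, to bases that are countable unions of open-finite and locally countable families. This covers all second-countable spaces, and also the spaces with a $\sigma$-locally countable basis, for which a $2$-tactic was known. Locally second-countable and proto-metrizable spaces are covered by the same method. The conclusion fails for spaces of weight $\aleph_1$ and for point-countable bases.

We also construct, in ZFC, a zero-dimensional Hausdorff space on which \NE\ has a Markov winning strategy but no stationary one. This answers a question of Galvin.
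\end{abstract}

\section{Introduction}

The (strong) \emph{Choquet game} $\Ch(X)$ on a topological space $X$ lasts for $\omega$ rounds. In round $n$, the player \EM\ names a point $x_n$ and an open neighborhood $U_n$ of it, and the player \NE\ answers with an open set $V_n$ satisfying $x_n\in V_n\subseteq U_n$. The next move must satisfy $U_{n+1}\subseteq V_n$. The play is won by \NE\ when $\bigcap_n U_n\neq\varnothing$, and $X$ is a \emph{Choquet space} when she has a winning strategy. Our subject is how much of the past such a strategy has to remember.

\begin{definition}
A strategy for \NE\ is \emph{stationary} if $V_n$ depends only on $(x_n,U_n)$, and \emph{Markov} if $V_n$ depends only on $(x_n,U_n,n)$. It is a \emph{$2$-tactic} if $V_n$ depends only on the last two moves of \EM. It is \emph{convergent} if, in each play following it, the sets $V_n$ form a neighborhood basis at every point of their intersection.
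\end{definition}

Some memory is needed in general. The basic example is due to Debs~\cite{Debs}, and Fleissner and Yengulalp~\cite{FY} extended it to a domain representable space. In the positive direction, Bennett, Lutzer and Reed~\cite{BLR} obtained stationary strategies in several classes of regular spaces. Dorais and Mummert~\cite{DM} obtained them for all Choquet spaces with an open-finite basis, and showed that every second-countable $T_1$ space has such a basis. Becher and Grigorieff~\cite{BG} treated the quasi-Polish spaces, which need not be $T_1$. Later, \"Onal and Soyarslan~\cite{OS} obtained stationary strategies from certain Noetherian bases, and $2$-tactics from several other kinds of bases, including the $\sigma$-locally countable ones. For $2$-tactics in the related Banach--Mazur game, see~\cite{BDMY,SO}.

Our main theorem is the following. Its terminology is reviewed at the end of this section.

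\begin{theorem}\label{T:main}
Let $X$ be a Choquet space that satisfies one of these conditions.
\begin{enumerate}[\upshape(i)]
\item $X$ has a basis $\bigcup_{m<\omega}\cA_m$ in which each $\cA_m$ is open-finite or locally countable.
\item Every nonempty closed subset of $X$ has a nonempty relatively open subset with a countable outer basis.
\item $X$ is proto-metrizable.
\end{enumerate}
Then \NE\ has a stationary winning strategy in $\Ch(X)$.
\end{theorem}

\begin{corollary}\label{C:main}
\NE\ has a stationary winning strategy on every Choquet space that is locally second countable, or has a $\sigma$-point-finite basis, or has a $\sigma$-locally countable basis. No separation axiom is required.
\end{corollary}

All three cases follow from Theorem~\ref{T:tame}, which also allows an arbitrary invariant winning condition. Case~(i) contains the theorem of Dorais and Mummert. For $\sigma$-locally countable bases, it replaces the $2$-tactic of~\cite{OS} by a stationary strategy. Case~(ii) applies to spaces such as the Niemytzki plane, which has a countable $\pi$-basis and uncountable weight and therefore has no open-finite basis.

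We have not compared the Noetherian criteria of~\cite{OS} with ours case by case, and they may yield some instances of Theorem~\ref{T:main}. Our hypotheses, however, do not imply that there is a Noetherian basis, that is, one without infinite strictly increasing sequences. The interval $(0,1]$ with the open sets $(a,1]$ is second countable and has none.

Section~\ref{S:examples} shows where the theorem stops. We construct three Choquet spaces on which \NE\ has no stationary winning strategy.

\begin{itemize}
\item (Example~\ref{E:weight}) The first is Hausdorff, has a point-countable Noetherian basis of size $\aleph_1$, and admits a convergent winning strategy. Thus $\aleph_0$ is the largest bound on the weight that guarantees a stationary strategy.
\item (Example~\ref{E:product}) The second is zero-dimensional and Hausdorff, and has a point-countable basis.
\item (Theorem~\ref{T:markov}) The third is zero-dimensional and Hausdorff, and admits a Markov winning strategy.
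\end{itemize}

In the Banach--Mazur game, a Markov winning strategy can always be made stationary, by a theorem of Galvin and Telg\'arsky~\cite{GT}. Galvin asked whether this is also true in the Choquet game. The question is recorded as open in~\cite{OSk}, where it is answered positively for topological groups and for $P$-spaces. Theorem~\ref{T:markov} gives a negative answer in general. It also shows that the passage from Markov strategies to $2$-tactics in~\cite{OS} is best possible.

\subsection*{Special bases}

\begin{definition}
Let $\cA$ be a family of nonempty open subsets of $X$.
\begin{itemize}
\item $\cA$ is \emph{open-finite} if each nonempty open set is contained in only finitely many members of $\cA$. Every point-finite family is open-finite.
\item $\cA$ is \emph{locally countable} if each point has a neighborhood meeting only countably many members of $\cA$.
\item $\cA$ is an \emph{outer basis} for $Y\subseteq X$ if it contains a neighborhood basis in $X$ at each point of $Y$.
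\item $\cA$ is a \emph{tree} if any two members are disjoint or comparable, and $\cA$ contains no infinite strictly increasing sequence.
\item $\cA$ is an \emph{ortho-basis} if it is a basis and each subfamily either has open intersection or is a neighborhood basis at some point.
\end{itemize}
\end{definition}

A paracompact Hausdorff space with an ortho-basis is \emph{proto-metrizable}~\cite{Nyikos}. Both metrizable and non-archimedean spaces are of this kind.

The next definition isolates what our proof uses. The family $F(x,B)$ is a finite list of guesses about earlier moves. Only one correct guess is required in an infinite play, and even this is waived if the play passes through a member of a tree.

\begin{definition}\label{D:tame}
A space $X$ is \emph{tame} if there are
\begin{itemize}
\item finitely many trees $\cT_1,\dots,\cT_r$, where $r\geq0$,
\item a neighborhood basis $\cB_x$ of open sets at each point $x$, and
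\item for each $B\in\cB_x$, an open set $N(x,B)$ with $x\in N(x,B)\subseteq B$ and a finite family $F(x,B)$ of open sets,
\end{itemize}
with the following property. Whenever the sets $B_n\in\cB_{x_n}$, $n<\omega$, are distinct and $B_{n+1}\subseteq N(x_n,B_n)$ for all $n$, there are $i<j$ such that
\begin{enumerate}[\upshape(a)]
\item $B_i\in F(x_j,B_j)$, or
\item $B_j\subseteq W\subseteq B_i$ for some $W\in\cT_1\cup\dots\cup\cT_r$.
\end{enumerate}
We call $\seq{x_n,B_n}_{n<\omega}$ as above a \emph{test sequence}.
\end{definition}

Every infinite subsequence of a test sequence is again a test sequence.

\begin{proposition}\label{P:tame}
Each of the conditions \textup{(i)--(iii)} of Theorem~\ref{T:main} implies that $X$ is tame.
\end{proposition}

\begin{proof}
\emph{Ad (i).} No trees are needed. Let $\cB_x$ consist of all members of the basis that contain $x$, and let $I$ be the set of $m$ for which $\cA_m$ is locally countable. For $m\in I$, fix a well-ordered open cover $\seq{O_{m,\alpha}}_\alpha$ of $X$ such that each $O_{m,\alpha}$ meets only countably many members of $\cA_m$. Arrange those members in a list $L_{m,\alpha}$ of length at most $\omega$. Let $\alpha_m(x)$ be the least $\alpha$ with $x\in O_{m,\alpha}$.

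For $B\in\cB_x$ and $k<\omega$, let $F_k(x,B)$ be the finite family consisting of
\begin{itemize}
\item the first $k$ terms of $L_{m,\alpha_m(x)}$, for each $m\leq k$ in $I$, and
\item the supersets of $B$ in $\cA_m$, for each $m\leq k$ outside $I$.
\end{itemize}
There is a least $k=k(x,B)$ with $B\in F_k(x,B)$. For this $k$, put
\[
F(x,B)=F_k(x,B),\qquad N(x,B)=B\cap\bigcap\set{O_{m,\alpha_m(x)}:m\in I,\ m\leq k}.
\]

Consider a test sequence. After passing to a subsequence, $k_n=k(x_n,B_n)$ is constant or strictly increasing. If $m\in I$ and $m\leq k_n$, then $\alpha_m(x_{n+1})\leq\alpha_m(x_n)$. So $\alpha_m(x_n)$ is eventually constant for each $m\in I$ with $m\leq\sup_n k_n$.

Suppose that $k_n$ is strictly increasing, and let $B_0\in\cA_m$. If $m\notin I$, then $B_0\in F(x_n,B_n)$ once $k_n\geq m$. If $m\in I$, then $B_0$ occurs in the eventual value of $L_{m,\alpha_m(x_n)}$, because it contains every $x_n$. Again $B_0\in F(x_n,B_n)$ for large $n$. Suppose instead that $k_n$ has the constant value $k$. Then $B_n\in F_k(x_n,B_n)\subseteq F_k(x_{n+1},B_{n+1})$ for large $n$. In both cases (a) holds.

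\emph{Ad (ii).} By recursion, choose a well-ordered open cover $\seq{O_\alpha}_\alpha$ of $X$ such that each $Y_\alpha=O_\alpha\setminus\bigcup_{\beta<\alpha}O_\beta$ has an outer basis $\set{A_{\alpha,k}:k<\omega}$ of subsets of $O_\alpha$. For $x\in Y_\alpha$, let $\cB_x$ consist of the sets $A_{\alpha,k}$ containing $x$. Put $N(x,B)=B$ and $F(x,B)=\set{A_{\alpha,l}:l\leq k}$, where $k$ is least with $B=A_{\alpha,k}$. Along a test sequence the index $\alpha$ cannot increase, so it is eventually constant. After that, the index $k$ cannot decrease forever, and (a) follows.

\emph{Ad (iii).} Let $\cO$ be an ortho-basis, and let $W$ be a clopen set with more than one point. Since $W$ is paracompact, it has locally finite open covers $\cU_n=\cU_n(W)$ such that $W\notin\cU_0$ and, for each $U\in\cU_{n+1}$, there are $O\in\cO$ and $U'\in\cU_n$ with $\St(U,\cU_{n+1})\subseteq O\subseteq U'$. The sets $E(x)=\bigcap_n\St(x,\cU_n)$ partition $W$ into proper closed subsets. Those that are open will be called the \emph{children} of $W$. A member of $\cO$ lies between any two consecutive stars of $x$. Hence, if $E(x)$ is not open, these stars form a neighborhood basis at $x$.

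Build a tree $\cT$ of clopen sets by starting with $X$, taking children at successor stages, and taking the nonempty open intersections of branches at limit stages. A member of $\cO$ lies between each node and each of its children. So a branch of limit length whose intersection is not open is a neighborhood basis at the unique point of that intersection. Every point $x$ is therefore of one of two kinds.

For a point of the first kind, the nodes containing $x$ form a neighborhood basis. Let $\cB_x$ be this basis, and put $N(x,B)=B$ and $F(x,B)=\varnothing$.

For a point of the second kind, there is a smallest node $W(x)$ containing $x$, and the stars of $x$ in the covers $\cU_n=\cU_n(W(x))$ form a neighborhood basis. Let $\cB_x$ consist of the members of these covers that contain $x$. For $B\in\cB_x$, let $n(x,B)$ be the least $n$ with $B\in\cU_n$, and let $F(x,B)=\set{B'\in\cB_x:n(x,B')\leq n(x,B)}$. Choose $k$ with $\St(x,\cU_k)\subseteq B$, and let $N(x,B)$ be a member of $\cU_{k+1}$ containing $x$. Every child of $W(x)$ that meets $N(x,B)$ is then contained in $B$.

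Consider a test sequence. If some $B_j$ with $j\geq1$ is a node, then (b) holds. So we may assume that all $x_j$ are of the second kind. If $W(x_{j+1})\neq W(x_j)$ for some $j$, then $x_{j+1}$ lies in a child $W$ of $W(x_j)$, and $B_{j+1}\subseteq W\subseteq B_j$ gives (b). Otherwise $W(x_j)$ is constant, and any $i<j$ with $n(x_i,B_i)\leq n(x_j,B_j)$ satisfy (a).
\end{proof}

\section{Generalized Choquet games}

We work in the framework of Galvin and Telg\'arsky~\cite{GT} and Dorais and Mummert~\cite{DM}.

\begin{definition}
Two descending sequences of open sets are \emph{equivalent} if every term of either one contains a term of the other. A set $P$ of descending sequences of open subsets of $X$ is an \emph{invariant property} if it is closed under equivalence. The game $\Ch_P(X)$ has the same moves as $\Ch(X)$, and \NE\ wins it when $\seq{U_n}_{n<\omega}\in P$.
\end{definition}

Having nonempty intersection is an invariant property, and so is being a neighborhood basis at some point. A descending sequence is equivalent to each of its infinite subsequences.

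\subsection{Basic properties}

The invariant properties that \NE\ can secure by a stationary strategy form a filter. Dorais and Mummert \cite[Section~2.1]{DM} asked for which spaces this filter is closed under countable intersections. Their question is a form of Galvin's.

\begin{proposition}\label{P:filter}
The following are equivalent for any space $X$.
\begin{enumerate}[\upshape(i)]
\item The invariant properties $P$ for which \NE\ has a stationary winning strategy in $\Ch_P(X)$ are closed under countable intersections.
\item For every invariant $P$, if \NE\ has a Markov winning strategy in $\Ch_P(X)$, then she has a stationary one.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (ii), and let $\Str_k$ be a stationary winning strategy for $P_k$, for each $k<\omega$. Let \NE\ play $\bigcap_{k\leq n}\Str_k(x_n,U_n)$ in round $n$. From round $k$ on, the moves of \EM\ are legal against $\Str_k$. So this Markov strategy wins for $\bigcap_kP_k$, and (ii) applies.

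Assume (i), and let $\Mar$ be a Markov winning strategy for $P$. Let $P_k$ consist of the descending sequences $\seq{U_n}_n$ such that, for each $n$, there are a move $(y,W)$ and an $l>n$ with $U_l\subseteq\Mar(y,W,k)\subseteq W\subseteq U_n$. This property is invariant, and the stationary strategy $\Mar(\cdot,\cdot,k)$ secures it. Given a sequence in $\bigcap_kP_k$, choose such moves for $k=0,1,2,\dots$ in turn, each inside the set $U_l$ obtained at the previous step. This produces an equivalent play following $\Mar$. Hence $\bigcap_kP_k\subseteq P$, and (i) applies.
\end{proof}

Both conditions hold in every tame space, by Theorem~\ref{T:tame}. Both fail in the space of Theorem~\ref{T:markov}.

\subsection{Finite guesses}

The first lemma lets \NE\ respond at once to every history that can be assembled from a finite family of open sets. It is a variant of the trace strategies of~\cite{DM}. The ideas of discarding the old points and of intersecting finitely many responses come from that paper.

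\begin{lemma}\label{L:guess}
Suppose that \NE\ has a winning strategy $\Str$ in $\Ch_P(X)$. To each point $x$ and finite family $F$ of open sets one can assign an open neighborhood $R(x,F)$ of $x$ so that the following holds. If $\seq{W_i}_{i<\omega}$ is a strictly decreasing sequence of open sets, and for each $i$ there are $y_i\in W_i$ and a finite $F_i\supseteq\set{W_0,\dots,W_i}$ with $W_{i+1}\subseteq R(y_i,F_i)$, then $\seq{W_i}_{i<\omega}\in P$.
\end{lemma}

\begin{proof}
Well-order $X$. By recursion on length, we declare certain strictly decreasing sequences $w=\seq{W_0,\dots,W_n}$ of nonempty open sets \emph{admissible}. To each we attach a partial play $\pi(w)$ of $n$ full rounds that follows $\Str$, in which the open sets of \EM\ are $W_0,\dots,W_{n-1}$, and after which $W_n$ may legally be played. For $y\in W_n$, we write $\Str(w;y)$ for the response of $\Str$ to $\pi(w)$ followed by $(y,W_n)$.

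Every sequence of length one is admissible, with the empty partial play. If $w$ is admissible with last term $W_n$, and $W\subsetneq W_n$ is nonempty and open, then $w\cat W$ is admissible when $W\subseteq\Str(w;y)$ for some $y\in W_n$. In that case $\pi(w\cat W)$ extends $\pi(w)$ by the round $(y,W_n,\Str(w;y))$ for the least such $y$.

Let $R(x,F)$ be the intersection of the sets $\Str(w;x)$ over all admissible $w$ whose terms belong to $F$ and contain $x$. There are only finitely many such $w$, and we take the empty intersection to be $X$.

Now let $\seq{W_i}_i$ be as in the statement, and put $w_i=\seq{W_0,\dots,W_i}$. If $w_i$ is admissible, then $W_{i+1}\subseteq R(y_i,F_i)\subseteq\Str(w_i;y_i)$, so $w_{i+1}$ is admissible. The union of the partial plays $\pi(w_i)$ is a play following $\Str$ in which the open sets of \EM\ are the $W_i$.
\end{proof}

\subsection{Trees}

An open set may have infinitely many supersets in a tree, but they are well-ordered. We will read them as a transfinite play, and use ordinal arithmetic to decide which finitely many moves to recall at each stage. Related results, in which a winning strategy for the Banach--Mazur game on a Boolean algebra or a tree yields a countably closed dense set, are due to Foreman~\cite{Foreman} and K\"onig~\cite{Konig}.

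Let $c_\beta(\xi)<\omega$ be the coefficient of $\omega^\beta$ in the Cantor normal form of $\xi$. Write $\eta\sqsubseteq\xi$ if $c_\beta(\eta)\leq c_\beta(\xi)$ for all $\beta$. This is a partial order in which each ordinal has finitely many predecessors, and $\eta\sqsubseteq\xi$ implies $\eta\leq\xi$.

\begin{lemma}\label{L:ordinals}
Every ordinal $\delta$ of cofinality $\omega$ has a strictly increasing cofinal sequence $\xi_0\sqsubseteq\xi_1\sqsubseteq\cdots$.
\end{lemma}

\begin{proof}
Write $\delta=\gamma+\omega^\varepsilon$, where all exponents in the normal form of $\gamma$ are at least $\varepsilon$. The interval $[\gamma,\delta)$ consists of the $\xi$ with $c_\beta(\xi)=c_\beta(\gamma)$ for all $\beta\geq\varepsilon$. It is therefore closed under taking the coefficientwise maximum of two ordinals. Take an $\omega$-sequence cofinal in this interval, form the coefficientwise maxima of its initial segments, and delete repetitions.
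\end{proof}

\begin{proposition}\label{P:tree}
Let $P$ be invariant, let $\cT$ be a tree, and suppose that \NE\ has a winning strategy in $\Ch_P(X)$. There is a stationary strategy $\Str_\cT$ that wins every play in which $\seq{U_n}_{n<\omega}$ is equivalent to a strictly decreasing sequence from $\cT$.
\end{proposition}

\begin{proof}
Let $R$ be as in Lemma~\ref{L:guess}. Any chain $\cC\subseteq\cT$ is well-ordered by reverse inclusion. Define its \emph{skeleton} $\seq{W_\xi}_{\xi<\delta}$ by recursion, writing $F_\eta=\set{W_\zeta:\zeta\sqsubseteq\eta}$. At stage $\xi$, let $W_\xi$ be the first $W\in\cC$ such that
\begin{itemize}
\item $W\subsetneq W_\eta$ for all $\eta<\xi$, and
\item if $\xi=\eta+1$, then $W\subseteq R(y,F_\eta)$ for some $y\in W_\eta$.
\end{itemize}
The recursion stops when there is no such $W$. These conditions depend only on the earlier terms. Hence the skeleton of an initial segment $\cC'$ of $\cC$ consists of those $W_\xi$ that belong to $\cC'$.

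Given a move $(x,U)$, form the skeleton of the chain $\cC(U)=\set{W\in\cT:U\subseteq W}$. If it has a last term $W_\eta$, let $\Str_\cT(x,U)=U\cap R(x,F_\eta)$. Otherwise let $\Str_\cT(x,U)=U$.

Consider a play following $\Str_\cT$ in which $\seq{U_n}_n$ is equivalent to a strictly decreasing sequence $\seq{T_i}_i$ from $\cT$. Each $\cC(U_n)$ is an initial segment of the chain $\cC=\bigcup_n\cC(U_n)$, and $\seq{T_i}_i$ is cofinal in $\cC$. We claim that the skeleton $\seq{W_\xi}_{\xi<\delta}$ of $\cC$ is also cofinal in $\cC$.

If not, some $W\in\cC$ is a proper subset of every $W_\xi$. Since the recursion stopped at $\delta$, this ordinal must be a successor $\eta+1$. Choose $n$ with $W\in\cC(U_n)$. Then $\cC(U_n)$ has the same skeleton as $\cC$, so $x_n\in W_\eta$ and $U_{n+1}\subseteq R(x_n,F_\eta)$. Any $T_i\subseteq U_{n+1}$ now satisfies both conditions at stage $\delta$, which is a contradiction.

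By the claim, $\delta$ has cofinality $\omega$. Take $\seq{\xi_i}_i$ from Lemma~\ref{L:ordinals}. For each $i$ we have $\set{W_{\xi_0},\dots,W_{\xi_i}}\subseteq F_{\xi_i}$ and
\[
W_{\xi_{i+1}}\subseteq W_{\xi_i+1}\subseteq R(y_i,F_{\xi_i})\quad\text{for some }y_i\in W_{\xi_i}.
\]
By Lemma~\ref{L:guess}, the sequence $\seq{W_{\xi_i}}_i$ belongs to $P$. It is cofinal in $\cC$, so it is equivalent to $\seq{U_n}_n$.
\end{proof}

\subsection{Stationary strategies}

It remains to turn one correct guess into a complete history. Ramsey's theorem does this.

\begin{theorem}\label{T:tame}
Let $X$ be a tame space and let $P$ be an invariant property. If \NE\ has a winning strategy in $\Ch_P(X)$, then she has a stationary one.
\end{theorem}

\begin{proof}
Fix the data of Definition~\ref{D:tame}, the function $R$ of Lemma~\ref{L:guess}, and the strategies $\Str_{\cT_l}$ of Proposition~\ref{P:tree}. For each move $(x,U)$, choose $B=B(x,U)\in\cB_x$ with $B\subseteq U$. Make the inclusion proper unless $U$ is the smallest neighborhood of $x$. The response of \NE\ is
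\[
N(x,B)\cap R\bigl(x,F(x,B)\cup\set{B}\bigr)\cap\bigcap_{l=1}^r\Str_{\cT_l}(x,U).
\]
Consider a play following this strategy, and let $B_n=B(x_n,U_n)$. Then $U_{n+1}\subseteq B_n\subseteq U_n$, so $\seq{B_n}_n$ is equivalent to $\seq{U_n}_n$.

Suppose that $\seq{B_n}_n$ is eventually constant. For large $n$ we have $U_n=B_n$, so $U_n$ is the smallest neighborhood of $x_n$. The move $(x_n,U_n)$ can then be repeated forever against any strategy, including a winning one. So the constant sequence with value $U_n$ is in $P$, and \NE\ wins by invariance.

Otherwise, some subsequence of $\seq{x_n,B_n}_n$ is a test sequence. Give each pair $i<j$ of its indices the color $0$ if (a) holds. Failing that, give it the least color $l$ such that (b) holds with $W\in\cT_l$, or the color $r+1$ if there is no such $l$. By Ramsey's theorem there is an infinite homogeneous set $n_0<n_1<\cdots$. By tameness its color is not $r+1$.

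If the color is $0$, put $F_i=F(x_{n_i},B_{n_i})\cup\set{B_{n_i}}$. This family contains $B_{n_0},\dots,B_{n_i}$, and $B_{n_{i+1}}\subseteq R(x_{n_i},F_i)$. Lemma~\ref{L:guess} gives $\seq{B_{n_i}}_i\in P$, so \NE\ wins.

If the color is $l$ with $1\leq l\leq r$, choose $W_i\in\cT_l$ with $B_{n_{i+1}}\subseteq W_i\subseteq B_{n_i}$. Then $\seq{W_{2i}}_i$ is strictly decreasing and equivalent to $\seq{U_n}_n$. The moves $(x_n,U_n)$ are also legal against $\Str_{\cT_l}$, so \NE\ wins by Proposition~\ref{P:tree}.
\end{proof}

Together with Proposition~\ref{P:tame}, this proves Theorem~\ref{T:main} and Corollary~\ref{C:main}. We do not claim that tameness is necessary for the conclusion.

\section{Spaces without stationary strategies}\label{S:examples}

We write $|s|$ for the length of a sequence $s$, and $s\subseteq u$ when $u$ extends $s$. Limit ordinals are nonzero.

Dorais and Mummert~\cite{DM} showed that a metacompact $T_1$ space with a convergent winning strategy has a stationary one. Our first example shows, among other things, that metacompactness is needed there.

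\begin{example}\label{E:weight}
There is a Hausdorff space $X$ with a point-countable Noetherian basis of size $\aleph_1$ such that \NE\ has a convergent winning strategy in $\Ch(X)$ but no Markov winning strategy.
\end{example}

\begin{proof}
For each countable limit ordinal $\alpha$, fix a strictly increasing cofinal sequence $\seq{\alpha[n]}_{n<\omega}$. The points of $X$ are the pairs $(s,\alpha)$, where $\alpha$ is a countable limit ordinal, $s$ is a strictly increasing sequence in $\alpha$ of length at most $\omega$, and $\alpha=\sup s$ if $s$ is infinite. For finite $s$, define the basic sets with \emph{stem} $s$ by
\begin{align*}
[s]&=\set{(u,\beta)\in X:s\subseteq u},\\
G_n(s,\alpha)&=\set{(s,\alpha)}\cup\set{(u,\beta)\in X:s\subsetneq u,\ \alpha[n]\leq u(|s|)<\alpha<\beta}.
\end{align*}
The $n$th basic neighborhood of $(s,\alpha)$ is $G_n(s,\alpha)$ if $s$ is finite, and $[s\rs n]$ if $s$ is infinite.

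Each basic set contains a basic neighborhood of each of its points. The only case needing comment is $(u,\beta)\in G_n(s,\alpha)$ with $u$ infinite. There, $[u\rs(k+1)]\subseteq G_n(s,\alpha)$ as soon as $u(k)\geq\alpha$.

The basis has size $\aleph_1$. It is point-countable, since $(u,\beta)\in G_n(s,\alpha)$ requires $s\subseteq u$ and $\alpha\leq\beta$. It is Noetherian, since stems cannot lengthen along an increasing sequence, and a basic set has only finitely many basic supersets with the same stem.

To check the Hausdorff property, take distinct points $(s,\alpha)$ and $(u,\beta)$. If $s$ and $u$ are incomparable, use sets of the form $[t]$. If $s\subsetneq u$, then $G_n(s,\alpha)$ misses $[u\rs(|s|+1)]$ for large $n$. If $s=u$ and $\alpha<\beta$, then $G_0(s,\alpha)$ misses $G_n(s,\beta)$ once $\beta[n]\geq\alpha$.

\emph{A convergent winning strategy.} In round $k$, \NE\ plays the $n$th basic neighborhood of the current point $(s,\alpha)$, for a legal $n\geq k$. She takes $n$ so large that $\alpha[n]$ exceeds every second coordinate of an earlier point that is less than $\alpha$. Let $s_k$ be the stem of $V_k$. Since $V_k$ contains a point with first coordinate $s_k$, we have $s_0\subseteq s_1\subseteq\cdots$.

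If the stems are eventually equal to $s$, then eventually \EM\ repeats a single point $(s,\alpha)$, and the $V_k$ form a neighborhood basis there. Otherwise $x=\bigcup_ks_k$ is infinite. Since $V_k\subseteq[s_k]$, it suffices to show that $(x,\sup x)$ belongs to each $V_j$.

This is clear if $V_j=[s_j]$. Suppose that $V_j=G_n(s_j,\alpha)$, and choose $k$ with $s_k\supsetneq s_j$. Every point $(s_k,\beta)$ of $V_k$ lies in $V_j$, so
\[
\alpha[n]\leq x(|s_j|)<\alpha<\beta.
\]
It remains to see that $\sup x>\alpha$. If $V_k=[s_k]$, take for $\beta$ the least limit ordinal above the terms of $s_k$. Then $\sup x\geq\beta>\alpha$. If $V_k=G_m(s_k,\beta)$, then $\beta[m]>\alpha$ by the choice of $m$. The displayed inequality, applied to $V_k$ in place of $V_j$, gives $x(|s_k|)\geq\beta[m]>\alpha$.

\emph{No Markov strategy wins.} Let $\Mar$ be a Markov strategy. We define finite sequences $s_k$, starting from $s_0=\varnothing$. For each limit $\alpha$ above the terms of $s_k$, choose $n=n_k(\alpha)$ such that $\alpha[n]$ is above those terms and
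\[
G_n(s_k,\alpha)\subseteq\Mar\bigl((s_k,\alpha),G_0(s_k,\alpha),k\bigr).
\]
By Fodor's lemma, $\alpha[n_k(\alpha)]$ has a constant value $\xi_k$ on an uncountable set $S_k$. Let $s_{k+1}=s_k\cat\xi_k$.

Choose $\alpha_k\in S_k$ with $\sup_k\xi_k<\alpha_0<\alpha_1<\cdots$. Then $G_0(s_{k+1},\alpha_{k+1})\subseteq G_{n_k(\alpha_k)}(s_k,\alpha_k)$. So \EM\ can play $(s_k,\alpha_k)$ and $G_0(s_k,\alpha_k)$ in round $k$. The only point whose first coordinate extends every $s_k$ has second coordinate $\sup_k\xi_k$, and it is not in $G_0(s_0,\alpha_0)$. Thus \EM\ wins.
\end{proof}

The second example shows that regularity does not make point-countable bases sufficient. It also shows that the number of trees in Definition~\ref{D:tame} must be finite. The proof uses a pressing down argument on a tree, in the style of Todor\v{c}evi\'c~\cite{Todorcevic}.

\begin{example}\label{E:product}
There is a zero-dimensional Hausdorff Choquet space with no stationary winning strategy for \NE, which has a point-countable basis that is a countable union of trees.
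\end{example}

\begin{proof}
Give $T=\omega^{<\omega_1}$ the topology with basic sets
\[
C(f,n)=\set{f}\cup\set{g\in T:f\subsetneq g,\ g(|f|)\geq n}.
\]
These sets are clopen, separate points, and form a tree. Let $M$ be the space of strictly increasing $\omega$-sequences of countable ordinals, with the first-difference metric. Put
\[
X=\set{(x,f)\in M\times T:|f|\leq\sup x}.
\]
The sets $B(s,f,n)=\set{(x,g)\in X:s\subseteq x,\ g\in C(f,n)}$, for finite increasing $s$, form a point-countable clopen basis. Those with a given value of $|s|$ form a tree.

Fix an enumeration of each countable ordinal in type at most $\omega$. When \EM\ plays the point $(x_k,f_k)$ in round $k$, let \NE\ play a legal set $B(x_k\rs n_k,f_k,n_k)$, with $n_k$ strictly increasing in $k$. She also arranges that some term of $x_k\rs n_k$ exceeds the first $k$ elements in the enumeration of $|f_j|$, for each $j\leq k$. This is possible because $|f_j|\leq|f_k|\leq\sup x_k$. Then $x=\bigcup_kx_k\rs n_k$ and $f=\bigcup_kf_k$ satisfy $|f|\leq\sup x$, and $(x,f)$ lies in every set played. So $X$ is a Choquet space.

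Now fix a stationary strategy. Suppose that $s$ is finite and increasing, and that $|f|$ is a limit ordinal above its terms. Choose $x_{s,f}\in M$ extending $s$ with supremum $|f|$. The response to the point $(x_{s,f},f)$ and the set $B(s,f,0)$ contains a set $B(e(s,f),f,n(s,f))$, where $s\subsetneq e(s,f)\subseteq x_{s,f}$.

We claim that for all $s$ and $g$ there are $s'$ and $g'\supseteq g$ such that every extension of $g'$ has an extension $f$ with $e(s,f)=s'$. Suppose not. Then any extension of $g$ can be extended so as to rule out a given value of $e(s,\cdot)$ on all further extensions. By taking unions, countably many values can be ruled out at once. Build $g\subseteq h_0\subsetneq h_1\subsetneq\cdots$, with $|h_0|$ above the terms of $s$, so that $h_{i+1}$ rules out every finite sequence in $|h_i|$. For $f=\bigcup_ih_i$, the terms of $e(s,f)$ lie below some $|h_i|$, a contradiction.

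Start with $s_0=g_0=\varnothing$, and obtain $(s_{k+1},g_{k+1})$ from $(s_k,g_k)$ by the claim. Let $\delta=\sup\bigcup_ks_k$. Choose $f_0\supseteq\bigcup_kg_k$ with $|f_0|>\delta$, and then $f_{k+1}\supseteq f_k\cat n(s_k,f_k)$, in such a way that $e(s_k,f_k)=s_{k+1}$ for all $k$. Then \EM\ can play $(x_{s_k,f_k},f_k)$ and $B(s_k,f_k,0)$ in round $k$. A point $(x,f)$ in all these sets would have $\sup x=\delta<|f|$, so it could not belong to $X$.
\end{proof}

The answer to Galvin's question needs a standard closing-off argument.

\begin{lemma}\label{L:closing}
Let $g\colon Y\to\omega_1$. For $i<\omega$ and $\alpha<\omega_1$, let $f_{i,\alpha}\colon Y\to Y$ satisfy $g(f_{i,\alpha}(y))>\alpha$ for all $y$. Given $y_0\in Y$ and a stationary set $S\subseteq\omega_1$, there are ordinals $\alpha_i$ such that the sequence defined by $y_{i+1}=f_{i,\alpha_i}(y_i)$ has $\sup_ig(y_i)\in S$.
\end{lemma}

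\begin{proof}
Let $Y_\delta$ be the closure of $\set{y_0}$ under the maps $f_{i,\alpha}$ with $\alpha<\delta$. These sets form a continuous increasing chain of countable sets. So $g[Y_\delta]\subseteq\delta$ for a club of limit ordinals $\delta$. Take such a $\delta\in S$, and let $\seq{\alpha_i}_i$ be cofinal in $\delta$.
\end{proof}

The construction borrows two devices. As in Debs's work~\cite{Debs}, \EM\ may delete sets from a countably directed family. The underlying tree is a labeled version of the tree of closed subsets of a stationary set~\cite{BHK}, which also appears in~\cite{DM}. To these we add labels from $\prod_m\omega_{m+1}$. In one move \NE\ can control only finitely many coordinates of a label. The round number lets her reach every coordinate eventually, while a stationary strategy can be held below a fixed coordinate.

\begin{theorem}\label{T:markov}
There is a zero-dimensional Hausdorff space $X$ such that \NE\ has a Markov winning strategy in $\Ch(X)$ but no stationary winning strategy.
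\end{theorem}

\begin{proof}
Order $A=\prod_{m<\omega}\omega_{m+1}$ coordinatewise. Every countable subset of $A$ has an upper bound. Fix a stationary set $E\subseteq\omega_1$ of limit ordinals whose complement is stationary.

Consider the sequences $s$ of elements of $A$, of countable length, for which $\xi\mapsto s(\xi)(0)$ is strictly increasing. For such $s$, let
\[
h(s)=\sup\set{s(\xi)(0)+1:\xi<|s|}.
\]
Let $X$ consist of those $s$ with $h(s\rs\xi)\notin E$ for all $\xi<|s|$. Put $D=\set{s\in X:h(s)\in E}$ and $T=X\setminus D$. Members of $D$ have no proper extensions in $X$. If $s\in T$ and $a(0)\geq h(s)$, then $s\cat a\in T$. The union of an increasing $\omega$-sequence from $T$ belongs to $X$.

For $b\in A$, $s\in T$ and $n<\omega$, define
\begin{align*}
K_b&=\set{d\in D:(\exists m\geq1)(\forall\xi<|d|)\ d(\xi)(m)\leq b(m)},\\
G(s,n,b)&=\set{s}\cup\set{u\in X\setminus K_b:s\subsetneq u,\ (\forall m\leq n)\ u(|s|)(m)>b(m)}.
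\end{align*}
Declare the points of $D$ isolated, and let the sets $G(s,n,b)$ be the basic neighborhoods of $s\in T$. These sets shrink as $n$ and $b$ increase. If $u\in T\cap G(s,n,b)$ and $u\neq s$, then $G(u,0,b)\subseteq G(s,n,b)$. So we have defined a topology in which the basic neighborhoods are open.

The basic neighborhoods of $s$ intersect in $\set{s}$, so $X$ is $T_1$. They are also closed. Indeed, let $u\in T\setminus G(s,n,b)$. If $u\subsetneq s$, then $G(u,0,s(|u|))$ misses $G(s,n,b)$. Otherwise no extension of $u$ lies in $G(s,n,b)$. Hence $X$ is zero-dimensional and Hausdorff.

\emph{A Markov winning strategy.} In round $k$, \NE\ answers $(x_k,U_k)$ with $\set{x_k}$ if $x_k\in D$. Otherwise she plays a set $V_k=G(x_k,n_k,b_k)\subseteq U_k$ with $n_k\geq k$. She wins if the points $x_k$ are eventually constant. So assume that they are not. Then they all lie in $T$, and $x_0\subseteq x_1\subseteq\cdots$. We show that $d=\bigcup_kx_k$ belongs to every $V_j$.

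Suppose that $d\notin V_j$. Some $x_k\in V_j$ properly extends $x_j$, so $d(|x_j|)$ satisfies the inequalities in the definition of $V_j$. It follows that $d\in K_{b_j}$. Let $m\geq1$ witness this, and choose $k\geq\max(j,m)$ with $x_{k+1}\neq x_k$. Since $x_{k+1}\in V_k$ and $n_k\geq m$,
\[
b_k(m)<d(|x_k|)(m)\leq b_j(m).
\]
Let $e=x_k\cat\seq{a_i}_{i<\omega}$, where $a_i(l)=b_k(l)+1$ for all $l\geq1$, and the ordinals $a_i(0)$ lie above $h(x_k)$ and $b_k(0)$ and increase strictly to a member of $E$. Then $e\in D\setminus K_{b_k}$, and $e\in V_k$. But coordinate $m$ of every term of $e$ is at most $b_j(m)$, so $e\in K_{b_j}$. This contradicts $V_k\subseteq V_j$.

\emph{No stationary strategy wins.} Let $\Str$ be a stationary strategy. For $s\in T$ and $b\in A$, choose $n(s,b)<\omega$ and $p(s,b)\in A$ with
\[
G\bigl(s,n(s,b),p(s,b)\bigr)\subseteq\Str\bigl(s,G(s,0,b)\bigr).
\]
Countable subsets of $A$ are bounded, so in any partition of $A$ into countably many pieces, some piece is cofinal. For each $s\in T$ we can therefore choose a \emph{color} $c(s)<\omega$ such that
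\[
A_s=\set{b\in A:n(s,b)=c(s)}
\]
is cofinal in $A$.

We claim that there are $r\in T$ and $n<\omega$ such that every extension of $r$ in $T$ has an extension in $T$ of color $n$. Otherwise, for all $y\in T$, $i<\omega$ and $\alpha<\omega_1$, there is an extension $f_{i,\alpha}(y)\in T$ of $y$ that has no extension in $T$ of color $i$ and satisfies $h(f_{i,\alpha}(y))>\alpha$. Apply Lemma~\ref{L:closing} with $g=h$ and $S=\omega_1\setminus E$. The union of the resulting sequence belongs to $T$ and can have no color, which is absurd.

Fix such $r$ and $n$. The set $A'=\set{a\in A:a(m)=0\text{ for all }m>n}$ has size $\aleph_{n+1}$. By closing off in $\omega$ steps, we find a nonempty set $Y\subseteq T$ of size at most $\aleph_{n+1}$ such that
\begin{itemize}
\item every member of $Y$ extends $r$ and has color $n$, and
\item if $s\in Y$, $a\in A'$ and $a(0)\geq h(s)$, then $s\cat a$ has an extension in $Y$.
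\end{itemize}
Coordinate $n+1$ takes its values in the regular cardinal $\omega_{n+2}$. Hence there is $\beta<\omega_{n+2}$ such that
\begin{equation}\label{E:bound}
s(\xi)(n+1)\leq\beta\qquad\text{for all }s\in Y\text{ and }\xi<|s|.
\end{equation}

Let $Z$ be the set of pairs $(s,b)$ with $s\in Y$, $b\in A_s$ and $b(n+1)\geq\beta$. It is nonempty because each $A_s$ is cofinal. Given $(s,b)\in Z$ and $\alpha<\omega_1$, choose in turn
\begin{itemize}
\item $a\in A'$ with $a(0)>\max(\alpha,h(s))$ and $a(m)>p(s,b)(m)$ for all $m\leq n$,
\item $s'\in Y$ extending $s\cat a$, and
\item $b'\in A_{s'}$ above both $b$ and $p(s,b)$.
\end{itemize}
Then $(s',b')\in Z$ and $h(s')>\alpha$. Since $n(s,b)=n$, we also have
\[
G(s',0,b')\subseteq G\bigl(s,n,p(s,b)\bigr)\subseteq\Str\bigl(s,G(s,0,b)\bigr).
\]

Apply Lemma~\ref{L:closing} to these maps $(s,b)\mapsto(s',b')$ on $Z$, with $g(s,b)=h(s)$ and $S=E$. We obtain pairs $(s_k,b_k)\in Z$ such that the moves $(s_k,G(s_k,0,b_k))$ are legal against $\Str$, and $d=\bigcup_ks_k$ belongs to $D$. A point in all the sets played must extend $d$, and so must equal $d$. But \eqref{E:bound} and $b_0(n+1)\geq\beta$ show that $d\in K_{b_0}$. Thus $d\notin G(s_0,0,b_0)$, and \EM\ wins.
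\end{proof}

\end{document}
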